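\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[\.Zuk's inequality for vertex-transitive graphs]{\.Zuk's isoperimetric inequality for all vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A$ is a finite set of vertices in an infinite, connected, locally finite vertex-transitive graph, then the sum of the distances from any given vertex to the boundary vertices of $A$ is at least $|A|$. This was known for Cayley graphs, by a theorem of \.Zuk, and more generally for unimodular graphs. The general case answers a question of Benjamini and Schramm. We deduce it from the existence, on every such graph, of an automorphism-invariant measure on bi-infinite geodesics that covers each vertex exactly once. We also show that the constant in the inequality is optimal for a given graph if and only if that graph has two ends. This last result uses the structure theory of locally compact approximate groups, and appears to be new even for Cayley graphs.
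\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many inequalities for Cayley graphs are proved by averaging over the translates of a path. Such proofs usually carry over to \emph{unimodular} vertex-transitive graphs, those whose automorphism group has a bi-invariant Haar measure. In other vertex-transitive graphs the vertices of a path enter the average with different weights, and sharp constants tend to be lost. In this paper we show that one can always choose a geodesic for which the weights do no harm, and we use this to prove a sharp isoperimetric inequality. We give the simplest forms of the results here and the full statements in Section \ref{sec:detail}.

Throughout, a \emph{transitive graph} is an infinite, connected, locally finite graph $\Gamma$ whose automorphism group acts transitively on its vertices. We write $d$ for the graph metric. The \emph{boundary} $\partial A$ of a set $A$ of vertices consists of the vertices at distance exactly $1$ from $A$. For a finite set $A$ and a vertex $b$ we put
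\[
W_b(A)=\sum_{x\in\partial A}d(b,x).
\]
The following inequality arose from a problem about the growth of primitives of volume forms on universal covers. See \cite{sikorav} for that problem and \cite{ns} for a homological interpretation.

\begin{theorem}[\.Zuk \cite{zuk}]\label{thm:zuk}
In a locally finite Cayley graph of an infinite group, $W_b(A)\ge|A|$ for every finite set $A$ and every vertex $b$.
\end{theorem}

Theorem \ref{thm:zuk} is known to extend to unimodular transitive graphs, by averaging over translates of geodesics. Whether it holds in every transitive graph is a question attributed to Benjamini and Schramm, which appears in Ab\'ert's problem list \cite{abert}. Non-unimodular transitive graphs are non-amenable, by a theorem of Soardi and Woess \cite{sw}, so each of them satisfies the inequality up to some multiplicative constant. This does not answer the question, because their isoperimetric constants can be arbitrarily small. Our main result is that the answer is positive.

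\begin{theorem}[main result, simple form]\label{thm:main}
In every transitive graph, $W_b(A)\ge|A|+1$ for every non-empty finite set $A$ and every vertex $b$.
\end{theorem}

Equality holds for an interval of $\Z$ containing $b$. It is natural to ask for which other graphs the inequality is optimal up to lower-order terms. To make this precise, define
\[
\kappa(\Gamma)=\inf\frac{W_b(A)}{|A|},
\]
where the infimum is over all vertices $b$ and non-empty finite sets $A$. Theorem \ref{thm:main} gives $\kappa(\Gamma)\ge1$.

\begin{theorem}\label{thm:sharp}
A transitive graph $\Gamma$ satisfies $\kappa(\Gamma)=1$ if and only if it has exactly two ends.
\end{theorem}

Let us describe the proofs. Weight each vertex by the Haar measure of its stabiliser. The averaging argument from the unimodular case works as soon as there are geodesics whose endpoints carry an arbitrarily small share of their total weight. The new point in Theorem \ref{thm:main} is that such geodesics always exist. If they did not, every long closed walk could be shortened near its heaviest vertex, and so the graph would be hyperbolic. But in a non-unimodular hyperbolic graph one can exhibit the required geodesics directly.

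For Theorem \ref{thm:sharp} we show that a nearly extremal set gives rise to a subset of $\Aut(\Gamma)$ with large multiplicative energy, and hence to an approximate subgroup. We analyse this by applying first Carolino's theorem \cite{carolino} and then that of Breuillard, Green and Tao \cite{bgt}, a combination that we take from Tessera and Tointon \cite{tt}. This leaves only graphs of polynomial growth, which we treat using periodic geodesics.

\subsection*{Notation}
We identify a graph with its vertex set. We write $B(x,n)$ for the ball of radius $n$ about $x$, and $\beta(n)$ for its cardinality. Diameters of sets are measured in the ambient graph. A \emph{geodesic} is a walk $(\gamma_t)$, indexed by a non-empty interval of $\Z$, such that $d(\gamma_s,\gamma_t)=|s-t|$ for all $s,t$. A \emph{line} is a geodesic indexed by all of $\Z$. We often identify a geodesic with its set of vertices. The expressions $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$, whose dependence is specified where the notation is used.

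\section{Detailed results and corollaries}\label{sec:detail}
Let $\Gamma$ be a transitive graph. We give the set $\{0,1\}^\Gamma$ of subsets of $\Gamma$ the product topology. A \emph{line measure} on $\Gamma$ is a Borel measure $\nu$ on the set of lines such that
\[
\nu\{L:x\in L\}=1\qquad\text{for every }x\in\Gamma.
\]
One can think of it as a fractional partition of $\Gamma$ into lines.

\begin{theorem}[main result, detailed form]\label{thm:lines}
Every transitive graph $\Gamma$ has an $\Aut(\Gamma)$-invariant line measure.
\end{theorem}

This gives a family of isoperimetric inequalities.

\begin{corollary}\label{cor:general}
Let $A$ be a finite set in a transitive graph, and suppose that $f:\partial A\to[0,\infty)$ satisfies $f(x)+f(y)\ge d(x,y)-1$ for all distinct $x,y\in\partial A$. Then
\[
\sum_{x\in\partial A}f(x)\ge|A|.
\]
\end{corollary}

The following case contains Theorem \ref{thm:main}, since $W_b(A)$ is an integer.

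\begin{corollary}\label{cor:remainder}
In a transitive graph, $W_b(A)\ge|A|+\frac14|\partial A|$ for every finite set $A$ and every vertex $b$.
\end{corollary}

Babai and Szegedy \cite{bs} bounded $|\partial A|/|A|$ from below by a quantity of order $1/\diam(A)$. Taking $f$ to be constant gives the form of their bound that is exact for intervals of $\Z$.

\begin{corollary}\label{cor:diam}
In a transitive graph, every non-empty finite set $A$ satisfies
\[
|\partial A|\ge\frac{2|A|}{\diam(A)+1}.
\]
In particular, $\beta(n)/(2n+1)$ is a non-decreasing function of $n$.
\end{corollary}

\section{Haar measure on $\Aut(\Gamma)$}\label{sec:haar}
The material in this section is standard; see \cite{woess} or \cite[Chapter 8]{lp}. For the rest of the paper, $\Gamma$ is a transitive graph and $G=\Aut(\Gamma)$. With the topology of pointwise convergence, $G$ is a totally disconnected, locally compact Hausdorff group, and each vertex stabiliser $G_x$ is compact and open. We fix a left Haar measure $\mu$ on $G$, and define the \emph{weight} of a vertex $x$ to be
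\[
m(x)=\mu(G_x)\in(0,\infty).
\]

\begin{lemma}\label{lem:weights}
For all $x,y\in\Gamma$ we have
\begin{equation}\label{eq:coset}
\mu\{g\in G:gx=y\}=m(x)
\end{equation}
and
\begin{equation}\label{eq:ratio}
\frac{m(x)}{m(y)}=\frac{|G_xy|}{|G_yx|}.
\end{equation}
In particular, $m(gx)/m(gy)=m(x)/m(y)$ for every $g\in G$. If $m$ is constant then $\mu$ is bi-invariant.
\end{lemma}
\begin{proof}
The set in \eqref{eq:coset} is a left coset of $G_x$. The orbit--stabiliser theorem gives $m(x)=|G_xy|\,\mu(G_x\cap G_y)$, which implies \eqref{eq:ratio}. The right-hand side of \eqref{eq:ratio} is unchanged when an automorphism is applied to both $x$ and $y$. Finally, $\mu(G_xg^{-1})=\mu(gG_xg^{-1})=m(gx)$. If $m$ is constant, the left Haar measures $\mu$ and $\mu(\,\cdot\,g^{-1})$ therefore agree on $G_x$, and hence everywhere.
\end{proof}

The next lemma is due to Soardi and Woess \cite{sw}.

\begin{lemma}\label{lem:sw}
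If $\inf|\partial A|/|A|=0$, the infimum being over non-empty finite sets, then $m$ is constant.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be adjacent. If $gx\in A$ then $gy\in A\cup\partial A$, so \eqref{eq:coset} gives $m(x)|A|\le m(y)(|A|+|\partial A|)$. Hence $m(x)\le m(y)$, and the lemma follows by symmetry and connectedness.
\end{proof}

\section{Geodesics with light endpoints}
In this section we prove the key step towards Theorem \ref{thm:lines}.

\begin{prop}\label{prop:light}
For every $\eps>0$ there is a geodesic $(\gamma_0,\ldots,\gamma_n)$ in $\Gamma$ such that
\[
m(\gamma_0)+m(\gamma_n)\le\eps\sum_{t=0}^nm(\gamma_t).
\]
\end{prop}

We use Gromov's theorem that a linear isoperimetric inequality implies hyperbolicity, in the following form.

\begin{theorem}[Gromov \cite{gromov}; see {\cite[Theorem III.H.2.9]{bh}}]\label{thm:hyp}
Let $X$ be a connected graph and let $r\ge1$. Attach a $2$-cell to $X$ along each closed walk of length at most $r$, and suppose that every closed walk of length $\ell$ can be contracted using at most $\ell$ of these cells. Then there exists $\delta\ge0$ such that, in every geodesic triangle of $X$, each vertex of one side lies within distance $\delta$ of a vertex of one of the other two sides.
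\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:light}]
Let $q$ be the largest value of $m(x)/m(y)$ over pairs of adjacent vertices. This exists by Lemma \ref{lem:weights}, and by transitivity every vertex $x$ has a neighbour of weight $m(x)/q$. If $q=1$ then $m$ is constant and any sufficiently long geodesic will do. We therefore assume that $q>1$.

Suppose that the proposition fails. Then there exists $C\ge1$ such that every finite geodesic satisfies
\begin{equation}\label{eq:heavy}
\sum_{t=0}^nm(\gamma_t)\le C\max\{m(\gamma_0),m(\gamma_n)\}.
\end{equation}
Fix an integer $K>C^2$.

We claim that a walk $(x_{-K},\ldots,x_K)$ with $m(x_i)\le m(x_0)$ for all $i$ cannot be a geodesic. If it were, then applying \eqref{eq:heavy} to $(x_{-j},\ldots,x_j)$ would give $\max\{m(x_{-j}),m(x_j)\}\ge m(x_0)/C$ for each $j=1,\ldots,K$. We would then have
\[
\sum_{i=-K}^Km(x_i)\ge\frac KC\,m(x_0)>C\,m(x_0)\ge C\max\{m(x_{-K}),m(x_K)\},
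\]
contrary to \eqref{eq:heavy}. This proves the claim.

Now take a closed walk of length greater than $2K$, and consider the subwalk of length $2K$ centred at one of its heaviest vertices. By the claim, this subwalk can be replaced by a strictly shorter walk with the same endpoints. The old and new subwalks together form a closed walk of length less than $4K$. Induction on length shows that $\Gamma$ satisfies the hypothesis of Theorem \ref{thm:hyp} with $r=4K$. Let $\delta$ be the constant given by that theorem.

Choose an infinite walk $x_0,x_1,\ldots$ with $m(x_j)=q^{-j}m(x_0)$ for every $j$. It is a geodesic, because the weight changes by a factor of at most $q$ along each edge. By \eqref{eq:ratio}, the orbit $G_{x_0}x_j$ has at least $q^j$ elements. Since balls of a given radius have a fixed finite size, we may choose $j$ and $g\in G_{x_0}$ so that $D=d(x_j,gx_j)$ is as large as we please. As $g$ fixes $x_0$, Lemma \ref{lem:weights} gives $m(gx_i)=m(x_i)$ for all $i$.

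Let $\gamma$ be a geodesic from $x_j$ to $gx_j$, and let $z$ be its vertex at distance $\lfloor D/2\rfloor$ from $x_j$. The geodesics $\gamma$, $(x_0,\ldots,x_j)$ and $(gx_0,\ldots,gx_j)$ form a triangle, so $z$ lies within distance $\delta$ of $x_i$ or $gx_i$ for some $i\le j$. In either case $j-i\ge\lfloor D/2\rfloor-\delta$. It follows that
\[
m(z)\ge q^{-\delta}m(x_i)\ge q^{\lfloor D/2\rfloor-2\delta}m(x_j).
\]
Both endpoints of $\gamma$ have weight $m(x_j)$, so for large $D$ this contradicts \eqref{eq:heavy}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Let $\cG$ be the set of all geodesics, finite or infinite, viewed as non-empty subsets of $\Gamma$. We first check that $\cG$ is closed in $\{0,1\}^\Gamma\setminus\{\varnothing\}$. Suppose that $L_n\in\cG$ and $L_n\to L\ne\varnothing$, and let $F\subset L$ be finite and non-empty. For large $n$ we have $F\subset L_n$, and the smallest subinterval of $L_n$ containing $F$ lies in a ball that does not depend on $n$. For large $n$ this subinterval is therefore contained in $L$. Thus $L$ is an increasing union of finite geodesics, and so $L\in\cG$. It follows that $\cG$ is a locally compact metrisable space, covered by the countably many compact open sets $\cG_x=\{L\in\cG:x\in L\}$. The set
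\[
\mathcal E_x=\{L\in\cG_x:x\text{ has fewer than two neighbours in }L\}
\]
is also compact and open.

Given $\eps>0$, let $\gamma=(\gamma_0,\ldots,\gamma_n)$ be as in Proposition \ref{prop:light} and put $M=\sum_tm(\gamma_t)$. Let $\nu_\eps$ be the image of the measure $\mu/M$ under the map $G\to\cG$, $g\mapsto g\gamma$. It is $G$-invariant because $\mu$ is left invariant. The vertices of $\gamma$ are distinct, so \eqref{eq:coset} gives
\[
\nu_\eps(\cG_x)=\frac1M\sum_{t=0}^n\mu\{g:g\gamma_t=x\}=1
\qquad\text{and}\qquad
\nu_\eps(\mathcal E_x)\le\frac{m(\gamma_0)+m(\gamma_n)}{M}\le\eps
\]
for every $x\in\Gamma$. In particular, the measures $\nu_\eps$ are uniformly bounded on each compact set, so they converge vaguely, along some sequence $\eps\to0$, to a $G$-invariant Radon measure $\nu$. Indicator functions of compact open sets are continuous and compactly supported, so $\nu(\cG_x)=1$ and $\nu(\mathcal E_x)=0$ for every $x$. A geodesic that belongs to no $\mathcal E_x$ is a line, so $\nu$ is a line measure.
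\end{proof}

We now set up the averaging used in the corollaries, which we will need again in Section \ref{sec:sharp}. Given a finite set $A$, write $\cL_A$ for the set of lines that meet $A$. For $L\in\cL_A$, let $x_L$ be the vertex of $L$ just before its first visit to $A$, and $y_L$ the vertex just after its last visit. The unordered pair $\{x_L,y_L\}$ does not depend on the orientation of $L$. These are two distinct vertices of $\partial A$, and
\begin{equation}\label{eq:chord}
|L\cap A|\le d(x_L,y_L)-1.
\end{equation}
For every line measure $\nu$ and every $f:\partial A\to[0,\infty)$, interchanging sums and integrals gives
\begin{equation}\label{eq:average}
\int_{\cL_A}|L\cap A|\,d\nu(L)=|A|
\qquad\text{and}\qquad
\int_{\cL_A}\big(f(x_L)+f(y_L)\big)\,d\nu(L)\le\sum_{x\in\partial A}f(x).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:general}]
By \eqref{eq:chord} we have $|L\cap A|\le f(x_L)+f(y_L)$ for every $L\in\cL_A$. Integrate this against the measure given by Theorem \ref{thm:lines} and apply \eqref{eq:average}.
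\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:remainder} and Theorem \ref{thm:main}]
We may assume that $A$ is non-empty. Some line then meets $A$, so $|\partial A|\ge2$. By the triangle inequality, Corollary \ref{cor:general} applies to $f(x)=\max\{d(b,x)-\frac12,0\}$. It gives
\[
|A|\le W_b(A)-\tfrac12|\partial A\setminus\{b\}|\le W_b(A)-\tfrac14|\partial A|.
\]
In particular, the integer $W_b(A)$ is strictly greater than $|A|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
Two vertices of $\partial A$ are at distance at most $\diam(A)+2$, so Corollary \ref{cor:general} applies to the constant function $\frac12(\diam(A)+1)$. This proves the first assertion. Taking $A$ to be a ball of radius $n$ gives $\beta(n+1)-\beta(n)\ge2\beta(n)/(2n+1)$, which is the second.
\end{proof}

\section{Approximate groups}
In this section we collect the structure theory needed for Theorem \ref{thm:sharp}. A \emph{$K$-approximate group} is a symmetric subset $P$ of a group, containing the identity, such that $P^2$ is covered by at most $K$ left translates of $P$. We quote three results. The first is a non-commutative Balog--Szemer\'edi--Gowers theorem.

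\begin{theorem}[Tao {\cite[\S5]{tao}}]\label{thm:bsg}
For every $c>0$ there exists $K\ge1$ with the following property. Let $U$ be a non-empty open precompact subset of a locally compact group with a bi-invariant Haar measure $\mu$, and suppose that
\begin{equation}\label{eq:energy}
\int\mu(U\cap Ug)^2\,d\mu(g)\ge c\,\mu(U)^3.
\end{equation}
Then there are an open precompact $K$-approximate group $P$ and an element $y$ with $\mu(U\cap yP)\ge\mu(U)/K$.
\end{theorem}

The left-hand side of \eqref{eq:energy} is the multiplicative energy of $U^{-1}$ and $U$. The side on which $P$ is translated is immaterial, since $Py=y(y^{-1}Py)$.

\begin{theorem}[Carolino {\cite[Theorem 1.9]{carolino}}]\label{thm:carolino}
An open precompact $K$-approximate subgroup of a locally compact Hausdorff group is covered by boundedly many left cosets, the bound depending only on $K$, of a subgroup $J$ that has a compact normal subgroup $H_0$ with $J/H_0$ a Lie group.
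\end{theorem}

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 1.6]{bgt}}]\label{thm:bgt}
A finite $K$-approximate group is covered by boundedly many left cosets, the bound depending only on $K$, of a subgroup that has a finite normal subgroup with finitely generated nilpotent quotient.
\end{theorem}

We combine the last two of these as in \cite[\S7]{tt}.

\begin{corollary}\label{cor:coset}
For every $c>0$ there is a positive integer $M$ with the following property. Suppose that the Haar measure $\mu$ on $G=\Aut(\Gamma)$ is bi-invariant, and let $U\subset G$ be a non-empty compact open set satisfying \eqref{eq:energy}. Then there are an open subgroup $N$ of $G$, a compact open normal subgroup $H$ of $N$ with $N/H$ finitely generated and nilpotent, and an element $z\in G$, such that $\mu(U\cap zN)\ge\mu(U)/M$.
\end{corollary}
\begin{proof}
Let $P$ and $y$ be given by Theorem \ref{thm:bsg}, and let $J$ and $H_0$ be given by applying Theorem \ref{thm:carolino} to $P$. The subgroup $J$ is locally compact, and hence closed. Finitely many of its cosets cover the open set $P$, so it is open. The Lie group $J/H_0$ is a quotient of a totally disconnected locally compact group, so it is discrete, and $H_0$ is open.

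The set $P^4$ is covered by at most $K^3$ sets of the form $xP$, and $xP\cap J\subset u(P^2\cap J)$ for any $u\in xP\cap J$. Hence $P^2\cap J$ is a $K^3$-approximate group. Its image in $J/H_0$ is finite, so we may apply Theorem \ref{thm:bgt} to that image. Pulling back to $J$, we obtain subgroups $H\lhd N$ of the required kind such that $P^2\cap J$ is covered by boundedly many left cosets of $N$. The intersection of $P$ with any left coset of $J$ lies in a left translate of $P^2\cap J$. Thus $yP$ is covered by a number of left cosets of $N$ that is bounded in terms of $c$, and the corollary follows from the pigeonhole principle.
\end{proof}

\section{Graphs for which the constant is optimal}\label{sec:sharp}
In this section we prove Theorem \ref{thm:sharp}. We begin with the easier implication.

\begin{lemma}\label{lem:two.ends}
If $\Gamma$ has exactly two ends then $\kappa(\Gamma)=1$.
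\end{lemma}
\begin{proof}
Let $X$ be a set of vertices of minimum size $s$ that separates the two ends, and let $b\in X$. By Menger's theorem for ends \cite{halin}, there are $s$ disjoint double rays joining the two ends. Let $X'$ be a translate of $X$ at a large distance $n$ from $X$, and let $A$ be the union of the finite components of $\Gamma\setminus(X\cup X')$. Then $A$ is finite and $\partial A\subset X\cup X'$, so $W_b(A)\le sn+3s\diam(X)$.

The set $X'$ also separates the ends, so each of the $s$ double rays meets $X$ exactly once and $X'$ exactly once. A vertex lying strictly between these two meetings is joined to one end by a ray avoiding $X$, and to the other end by a ray avoiding $X'$. Its component in $\Gamma\setminus(X\cup X')$ therefore contains no ray, since otherwise $X$ or $X'$ would fail to separate the ends. That component is thus finite. Hence $|A|\ge s(n-1)$, and letting $n\to\infty$ gives $\kappa(\Gamma)\le1$. The reverse inequality follows from Theorem \ref{thm:main}.
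\end{proof}

From now on we assume that $\kappa(\Gamma)=1$. Corollary \ref{cor:remainder} gives
\begin{equation}\label{eq:small.boundary}
|\partial A|\le4\big(W_b(A)-|A|\big),
\end{equation}
so Lemmas \ref{lem:weights} and \ref{lem:sw} show that $m$ is constant and $\mu$ is bi-invariant. We normalise $\mu$ so that $m\equiv1$.

A nearly extremal set may be spread over many scales. The next lemma extracts a piece that lives at a single scale.

\begin{lemma}\label{lem:local}
There are arbitrarily large integers $\rho$ for which some non-empty finite set $F\subset\Gamma$ satisfies
\[
|\partial F|\le\frac{7|F|}{5\rho}
\qquad\text{and}\qquad
|F|\le100\,\beta\big(\lfloor5\rho/4\rfloor-1\big).
\]
\end{lemma}
\begin{proof}
Let $R\ge100$ be an integer. For a vertex $b$ write $w(x)=d(b,x)+R$ and $w(X)=\sum_{x\in X}w(x)$. By \eqref{eq:small.boundary} and the assumption that $\kappa(\Gamma)=1$, we may choose $b$ and a non-empty finite set $A$ with $\lambda=w(\partial A)/|A|\le\frac{11}{10}$. Replacing $A$ by a non-empty subset that minimises this ratio, we may assume that $w(\partial A')\ge\lambda|A'|$ for every $A'\subset A$.

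Put $A_t=\{a\in A:w(a)>t\}$, and let $\rho$ be a positive integer maximising $\rho^{1/10}|A_\rho|$. Since $A_t=A$ for $t\le R-1$, we have $\rho\ge R-1$. Partition $A$ into
\[
F=A_\rho,\qquad Z=A_{\rho-2}\setminus A_\rho,\qquad I=A\setminus A_{\rho-2}.
\]
The choice of $\rho$ implies that $F$ is non-empty and that
\[
|Z|\le\left(\Big(\frac{\rho}{\rho-2}\Big)^{1/10}-1\right)|F|\le\frac{|F|}{5(\rho-2)}.
\]
We have $w\le\rho-1$ on $\partial I$ and $w\ge\rho$ on $\partial F$. These two boundaries are therefore disjoint subsets of $\partial A\cup Z$, and so
\[
\rho|\partial F|\le w(\partial F)\le w(\partial A)+w(Z)-w(\partial I)\le\lambda|F|+(\lambda+\rho)|Z|\le\tfrac75|F|.
\]
This is the first inequality.

For the second, put $\rho'=\lfloor5\rho/4\rfloor\ge6\rho/5$. The choice of $\rho$ gives $|A_{\rho'}|\le(5/6)^{1/10}|F|\le\frac{99}{100}|F|$. At least $|F|/100$ vertices of $F$ thus satisfy $w\le\rho'$, and these all lie in $B(b,\rho'-1)$.
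\end{proof}

\begin{prop}\label{prop:nilp}
The group $G$ has an open subgroup $N$ of finite index, with a compact open normal subgroup $H\lhd N$, such that $N/H$ is finitely generated and nilpotent.
\end{prop}
\begin{proof}
Let $M$ be given by Corollary \ref{cor:coset} with $c=1/6400$, and let $\rho$ and $F$ be given by Lemma \ref{lem:local} with $\rho\ge10M^2$. Fix a vertex $o$, and put
\[
U=\{h\in G:ho\in F\},\qquad S_n=\{g\in G:d(o,go)\le n\}.
\]
These sets are compact and open, and \eqref{eq:coset} gives $\mu(U)=|F|$ and $\mu(S_n)=\beta(n)$. By transitivity we have $S_n=S_1^n$ for $n\ge1$.

We estimate $\mu(U\cap Ug)$ by the argument of Babai and Szegedy \cite{bs}. Let $g\in S_n$, and fix a geodesic from $o$ to $go$. If exactly one of $ho$ and $hgo$ lies in $F$, then $h$ maps some vertex of this geodesic into $\partial F$. By \eqref{eq:coset}, the symmetric difference of $U$ and $Ug^{-1}$ therefore has measure at most $(n+1)|\partial F|$. Since $\mu$ is bi-invariant, it follows that
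\begin{equation}\label{eq:folner}
\mu(Ug\setminus U)\le\frac{(n+1)|\partial F|}2\le\frac{7(n+1)}{10\rho}\,\mu(U)\qquad\text{for every }g\in S_n.
\end{equation}

Take $n=\lfloor5\rho/4\rfloor-1$. Then \eqref{eq:folner} gives $\mu(U\cap Ug)\ge\mu(U)/8$ for every $g\in S_n$, while Lemma \ref{lem:local} gives $\mu(S_n)\ge\mu(U)/100$. Hence \eqref{eq:energy} holds with $c=1/6400$. Let $N$, $H$ and $z$ be given by Corollary \ref{cor:coset}.

It remains to show that $N$ has finite index. For $g\in S_{2M}$, \eqref{eq:folner} gives
\[
\mu(U\cap zNg)\ge\mu(Ug\cap zNg)-\mu(Ug\setminus U)\ge\left(\frac1M-\frac{7(2M+1)}{100M^2}\right)\mu(U)>\frac{\mu(U)}{2M}.
\]
Distinct right cosets $Ng$ give disjoint sets $zNg$, so $NS_1^{2M}$ is a union of fewer than $2M$ right cosets of $N$. The chain $N\subset NS_1\subset NS_1^2\subset\cdots\subset NS_1^{2M}$ therefore has two equal consecutive terms. Since $S_1$ generates $G$, these terms equal $G$.
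\end{proof}

The remaining task is to rule out nilpotent groups that are not virtually cyclic.

\begin{prop}\label{prop:rank}
No open subgroup of finite index in $G$ admits a continuous homomorphism onto $\Z^2$.
\end{prop}
\begin{proof}
Suppose that $\pi:N\to\Z^2$ is such a homomorphism. It vanishes on compact subgroups, and in particular on vertex stabilisers. Let $o_1,\ldots,o_k$ represent the orbits of $N$ on $\Gamma$, and define $p:\Gamma\to\Z^2$ by $p(go_i)=\pi(g)$ for $g\in N$. Implied constants in this proof may depend on $\Gamma$, $N$, $\pi$ and the choices made before $A$ is introduced, but not on $A$, $b$ or $\delta$.

We first construct two periodic lines. Let $Q$ be the set of linear functionals $\ph$ on $\R^2$ such that
\begin{equation}\label{eq:polygon}
\ph(\pi(g))\le d(x,gx)\qquad\text{for all }x\in\Gamma\text{ and }g\in N.
\end{equation}
Applying this with $x=o_1$ shows that
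\begin{equation}\label{eq:lip}
\ph(p(y)-p(x))\le d(x,y)+O(1)\qquad\text{for all }x,y\in\Gamma\text{ and }\ph\in Q.
\end{equation}
In \eqref{eq:polygon} it suffices to consider pairs with $d(x,gx)\le k$. Indeed, a longer geodesic from $x$ to $gx$ has, among its first $k+1$ vertices, a vertex $y$ and a later vertex $hy$ with $h\in N$. Then $d(x,h^{-1}gx)\le d(x,gx)-d(y,hy)$, and the inequality for $(x,g)$ follows by induction from those for $(y,h)$ and $(x,h^{-1}g)$. The pairs with $d(x,gx)\le k$ give only finitely many distinct inequalities, and those with $gx=x$ are vacuous. Thus $Q$ is a symmetric convex polygon with $0$ in its interior; it is bounded because $\pi$ is onto.

Each side of $Q$ lies on a line $\{\ph:\ph(v)=1\}$, where $v=\pi(g)/\ell$ and $\ell=d(x,gx)>0$ for some $x\in\Gamma$ and $g\in N$. Extend a geodesic from $x$ to $gx$ to a walk $\gamma$ indexed by $\Z$, with $\gamma_0=x$ and $\gamma_{t+\ell}=g\gamma_t$. Applying \eqref{eq:polygon} to the powers of $g$, with $\ph$ on the given side, shows that $\gamma$ is a line. Moreover,
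\begin{equation}\label{eq:straight}
p(h\gamma_t)-p(h\gamma_s)=(t-s)v+O(1)\qquad\text{for all }h\in N\text{ and }s,t\in\Z.
\end{equation}
The subgroup $\langle g\rangle$ is discrete, so $\mu/\ell$ induces a measure on $G/\langle g\rangle$. Let $\nu$ be its image under $h\langle g\rangle\mapsto h\gamma$. Each coset $h\langle g\rangle$ with $a\in h\gamma$ has exactly one representative mapping one of $\gamma_0,\ldots,\gamma_{\ell-1}$ to $a$. By \eqref{eq:coset}, $\nu$ is therefore a line measure. In the same way,
\begin{equation}\label{eq:share}
\nu\{h\gamma:h\in N,\ a\in h\gamma\}\ge\frac{\mu(N\cap G_x)}{\ell}\gg1\qquad\text{for every }a\in Nx.
\end{equation}

Carry out this construction for two non-parallel sides of $Q$, obtaining $(x,v,\gamma,\nu)$ and $(x',v',\gamma',\nu')$. Let $\ph_1$ and $\ph_2$ be the endpoints of the first side. Then $\ph_1(v)=\ph_2(v)=1$. Since $v$ and $v'$ are linearly independent, $(\ph_1-\ph_2)(v')\ne0$.

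Now let $A$ be a non-empty finite set, let $b\in\Gamma$ and let $\delta\in(0,1)$. Write $W=W_b(A)$ and
\[
\xi(a)=(\ph_1-\ph_2)(p(a)-p(b)).
\]
We will use the translates of $\gamma$ to count the points of $A$ where $|\xi|$ is large, and those of $\gamma'$ to count the points where it is small. Every ball of radius $k$ meets every orbit of $N$, and on such a ball both $\xi$ and $d(b,\cdot)$ vary by $O(1)$. Also, $B(a,k)\subset A$ for all but $O(|\partial A|)$ of the vertices $a\in A$. For a suitable constant $C$ we therefore have
\begin{equation}\label{eq:split}
|A|\ll|\partial A|+|A_1|+|A_2|,
\end{equation}
where
\begin{align*}
A_1&=\{a\in A\cap Nx:|\xi(a)|\ge\delta\,d(b,a)-C\},\\
A_2&=\{a\in A\cap Nx':|\xi(a)|\le\delta\,d(b,a)+C\}.
\end{align*}
For $L\in\cL_A$ put
\[
\sigma(L)=d(b,x_L)+d(b,y_L),\qquad e(L)=\sigma(L)-d(x_L,y_L)\ge0.
\]
By \eqref{eq:chord} and \eqref{eq:average}, every line measure $\theta$ satisfies
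\begin{equation}\label{eq:three}
\theta(\cL_A)\le|\partial A|,\qquad\int_{\cL_A}\sigma\,d\theta\le W,\qquad\int_{\cL_A}e\,d\theta\le W-|A|.
\end{equation}

To bound $|A_1|$, let $L=h\gamma\in\cL_A$ with $h\in N$, oriented as $\gamma$ is, and let $a\in L\cap A$. By \eqref{eq:lip} and \eqref{eq:straight},
\begin{align*}
\sigma(L)&\ge\ph_1(p(y_L)-p(b))+\ph_2(p(b)-p(x_L))-O(1)\\
&=\ph_1(p(y_L)-p(a))+\ph_2(p(a)-p(x_L))+\xi(a)-O(1)\\
&\ge d(x_L,y_L)+\xi(a)-O(1).
\end{align*}
Exchanging $\ph_1$ and $\ph_2$ gives the same bound with $-\xi(a)$ in place of $\xi(a)$, so $|\xi(a)|\le e(L)+O(1)$. Hence $L\cap A_1$ lies in a ball about $b$ of radius $O(\delta^{-1}(e(L)+1))$. As $L$ is a geodesic, this implies that $|L\cap A_1|\ll\delta^{-1}(e(L)+1)$. Integrating against $\nu$ over these lines, and using \eqref{eq:share} and \eqref{eq:three}, we obtain
\begin{equation}\label{eq:A1}
|A_1|\ll\delta^{-1}\big(W-|A|+|\partial A|\big).
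\end{equation}

To bound $|A_2|$, let $L=h\gamma'\in\cL_A$ with $h\in N$. Each $a\in L\cap A$ lies between $x_L$ and $y_L$, so $2d(b,a)\le\sigma(L)+d(x_L,y_L)\le2\sigma(L)$. Thus $|\xi|\le\delta\sigma(L)+C$ on $L\cap A_2$. By \eqref{eq:straight}, the function $t\mapsto\xi(h\gamma'_t)$ is within $O(1)$ of an affine function with the fixed non-zero slope $(\ph_1-\ph_2)(v')$. It follows that $|L\cap A_2|\ll\delta\sigma(L)+1$. Integrating against $\nu'$ as before gives
\begin{equation}\label{eq:A2}
|A_2|\ll\delta W+|\partial A|.
\end{equation}

Combining \eqref{eq:split}, \eqref{eq:A1} and \eqref{eq:A2} with \eqref{eq:small.boundary}, we find that
\[
|A|\ll\delta W+\delta^{-1}(W-|A|).
\]
Since $\kappa(\Gamma)=1$, we may let $W/|A|\to1$ with $\delta$ fixed. This gives $1\ll\delta$, which is false for small enough $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
One implication is Lemma \ref{lem:two.ends}. For the other, suppose that $\kappa(\Gamma)=1$, and let $N$ and $H$ be given by Proposition \ref{prop:nilp}. A finitely generated nilpotent group either maps onto $\Z^2$ or is virtually cyclic, so Proposition \ref{prop:rank} shows that $N/H$ is virtually cyclic. The orbits of $H$ on $\Gamma$ have bounded diameter, and $N/H$ acts on the quotient graph $\Gamma/H$ with finite stabilisers and finitely many orbits. By the \v Svarc--Milnor lemma, the infinite graph $\Gamma$ is therefore quasi-isometric to $\Z$, and so it has exactly two ends.
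\end{proof}

\end{document}
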